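\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\title{The multifractal spectrum as a complete invariant of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\Q{\mathcal Q}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\one{\mathbf 1}
\def\dimh{\dim_{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{XI}{Theorem (Xi)}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the multifractal spectrum is a complete invariant for self-similar measures with the Open Set Condition, Gibbs measures on conformal repellers and Mandelbrot cascades. Two such measures have the same spectrum if and only if they are isomorphic through a map which, outside sets of arbitrarily small measure, is bi-Lipschitz up to a power of the logarithm. The logarithm cannot be removed. When much more distortion is allowed, dimension is the only invariant.
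\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be a compactly supported probability measure on $\RR^d$. The level sets of its \emph{local dimension} are
$$E(\mu;\alpha)=\left\{x;\ \lim_{r\to0}\frac{\log\mu\big(B(x,r)\big)}{\log r}=\alpha\right\},$$
and its \emph{singularity spectrum} is the map $\alpha\mapsto\dimh E(\mu;\alpha)$.

A lot is known about the spectra which may occur. J. Barral \cite{Bar15} constructed measures with a prescribed concave spectrum. Z. Buczolich and S. Seuret \cite{BuSe10} on the cube, and then F. Bayart \cite{Bay13} on any compact set, computed the spectrum of the lower local dimension of a typical measure. Here we are interested in the other half of the classification problem. What do two measures with the same spectrum have in common? Is there a geometric equivalence relation for which the spectrum is a complete invariant?

We shall answer these questions for the two basic families of multifractal measures.
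\begin{itemize}
\item \emph{Gibbs measures.} By this we mean the self-similar measures satisfying the Open Set Condition, and the equilibrium states of H\"older potentials on mixing conformal repellers of class $C^{1+\veps}$ (point masses are excluded). Let $\varphi$ be the potential, normalized to have zero pressure, and let $\psi<0$ be the logarithm of the contraction rate. The \emph{scaling function} $\tau_\mu$ is defined by $P(q\varphi-\tau_\mu(q)\psi)=0$. For weights $p_i$ and ratios $r_i$, this reads $\sum_ip_i^qr_i^{-\tau_\mu(q)}=1$.
\item \emph{Mandelbrot measures.} Let $W>0$ be a random variable with $\EE W=1$ and with finite moments of all real orders. Attach independent copies of $W$ to the $m$-adic subcubes of $[0,1]^d$, and multiply the Lebesgue measure by these weights, generation after generation. The scaling function is $\tau_\mu(q)=d(q-1)-\log_m\EE W^q$. We assume that $\tau_\mu'(1)>0$. Then the limit is almost surely nonzero \cite{KP76}, and $\mu$ is this limit, normalized to have mass one.
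\end{itemize}
In both cases $\tau_\mu$ is real analytic and
$$\dimh E\big(\mu;\tau_\mu'(q)\big)=q\tau_\mu'(q)-\tau_\mu(q)$$
whenever the right-hand side is positive. This describes the whole spectrum except its endpoints (see \cite{AP96,PW97,Bar00,BBP03}). Thus $\tau_\mu$ and the spectrum determine each other, and we say that $\mu$ and $\nu$ \emph{have the same spectrum} when $\tau_\mu=\tau_\nu$.

\smallskip

L. Barreira, Ya. Pesin and J. Schmeling \cite{BPS97} proposed to classify Gibbs measures by their spectra, up to a conjugacy of the underlying dynamics. This \emph{multifractal rigidity} holds in special cases, but it already fails for Markov measures \cite{BaSa08}. On the geometric side, the spectrum is obviously preserved by bi-Lipschitz maps, and this has been used to distinguish self-affine carpets \cite{RYZ20}. However bi-Lipschitz equivalence has arithmetical obstructions which the spectrum does not detect \cite{FM92}. The closest positive result that we know concerns sets (\cite{Xi07}, see also \cite{LLWX14}).

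\begin{XI}
Two self-similar sets satisfying the strong separation condition have the same dimension if and only if there is a bijection $T$ between them such that $\log|Tx-Ty|/\log|x-y|\to1$ uniformly as $|x-y|\to0$.
\end{XI}

The relation that we need lies between these two scales of distortion. For an injective map $T$ and $x\neq y$, we set
$$\delta_T(x,y)=\left|\log\frac{|Tx-Ty|}{|x-y|}\right|,\qquad\lambda(x,y)=2+\big|\log|x-y|\big|.$$
An \emph{isomorphism} from $\mu$ to $\nu$ is a Borel bijection $T$ between sets of full measure such that $T_*\mu=\nu$. The two measures may live in spaces of different dimensions. We say that they are \emph{log-Lipschitz isomorphic} if there are an isomorphism $T$, an exponent $b$, and compact sets $E$ of $\mu$-measure arbitrarily close to $1$ such that
\begin{equation}\label{EQLOGLIP}
C_E^{-1}\lambda(x,y)^{-b}|x-y|\leq|Tx-Ty|\leq C_E\,\lambda(x,y)^b|x-y|\qquad(x\neq y\in E).
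\end{equation}
Maps satisfying \eqref{EQLOGLIP} are called almost bi-Lipschitz in \cite{OR10}. We also need a much weaker notion. For $\gamma>0$, we say that $\mu$ and $\nu$ are \emph{$\gamma$-related} if there are a Borel set $E$ with $\mu(E)>0$ and a Borel injection $T$ defined on $E$ such that $T_*(\mu_{|E})\ll\nu$ and $\delta_T\leq C\lambda^\gamma$ on $E$.

Our main result is the following. When random measures are involved, all statements hold almost surely, whatever their joint law.

\begin{theorem}\label{THMMAIN}
Let each of $\mu$ and $\nu$ be a Gibbs measure or a Mandelbrot measure. The following are equivalent:
\begin{enumerate}[(1)]
\item $\mu$ and $\nu$ have the same spectrum;
\item $\mu$ and $\nu$ are log-Lipschitz isomorphic;
\item $\mu$ and $\nu$ are $\gamma$-related for every $\gamma>0$.
\end{enumerate}
\end{theorem}

Even $(2)\Rightarrow(1)$ is not formal: all the level sets but one are $\mu$-negligible, so that $T$ need not be defined on them. The invariance of the spectrum will follow from a more precise statement.

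\begin{theorem}\label{THMINV}
For every $j\geq1$ there is $\gamma_j>0$ with the following property. If $\mu$ and $\nu$ are as in Theorem \ref{THMMAIN} and are $\gamma_j$-related, then $\tau_\mu^{(i)}(1)=\tau_\nu^{(i)}(1)$ for all $i\leq j$.
\end{theorem}

In the other direction, Theorem \ref{THMMAIN} identifies measures which are built in quite different ways. The next corollary is obtained by comparing scaling functions.

\begin{corollary}
In each of the following cases, the two measures are almost surely log-Lipschitz isomorphic:
\begin{enumerate}[(i)]
\item two independent realizations of a Mandelbrot measure;
\item the binomial measure with weights $(p,1-p)$, and the dyadic Mandelbrot measure on $[0,1]$ for which $W$ equals $2p$ or $2(1-p)$ with probability $1/2$;
\item two lognormal Mandelbrot measures on $[0,1]^d$, in arbitrary bases, which have the same dimension $\tau'(1)$.
\end{enumerate}
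\end{corollary}

The size of the distortion matters on both sides. If it is large, only the dimension survives, and this is true for all exact dimensional measures (those carried by a single set $E(\mu;h)$).

\begin{theorem}\label{THMDIM}
Let $\mu$ and $\nu$ be compactly supported probability measures, both exact dimensional of dimension $h>0$. There is an isomorphism $T$ from $\mu$ to $\nu$ such that, on compact sets of measure arbitrarily close to $1$, $\log|Tx-Ty|/\log|x-y|\to1$ uniformly as $|x-y|\to0$. If $\mu$ and $\nu$ are Gibbs or Mandelbrot measures, they are moreover $\gamma$-related for every $\gamma>1/2$.
\end{theorem}

On the other hand, a power of the logarithm is really needed in \eqref{EQLOGLIP}: we give two self-similar measures with the same spectrum for which necessarily $b\geq1/4$. Some regularity of the measures is needed too, since two typical measures are never $\gamma$-related for $\gamma<1$.

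\smallskip

These results should be compared with the isomorphism theory of Bernoulli shifts, which guided us. Entropy is a complete invariant for isomorphism \cite{Orn70} and for finitary isomorphism \cite{KS79}. Quantitative restrictions on the coding bring new invariants, namely the variance of the information \cite{HP11} and Tuncel's $\beta$-function \cite{Tun81,Schm84}, which is the analogue of $\tau_\mu$. The maps in those works commute with the shift. In our setting there is no dynamics to commute with, and the map may be known only on a set of positive measure.

The isomorphism is built by matching small pieces of equal mass and of comparable size, scale after scale. If this is done naively, the discrepancy between the two measures performs a random walk, and we only get Theorem \ref{THMDIM}. To avoid this, we replace the logarithm of the mass of a cell by a noisy version of it, which we call its label. The noise is designed so that successive labels form a random walk whose law depends only on $\tau_\mu$, up to summable errors. We then match pieces which carry the same labels.

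Section 2 isolates the properties shared by our two families. Theorem \ref{THMINV} is proved in Section 3. Section 4 explains how labels produce an isomorphism and contains the proof of Theorem \ref{THMDIM}. The labels are constructed in Section 5, which completes the proof of Theorem \ref{THMMAIN}. Section 6 contains the two examples announced above.

\section{Preliminaries}
\subsection{Regular measures}
Let $\mu$ be a random probability measure on $\RR^d$, defined on $(\Omega,\mathbb P)$. The reader interested only in Gibbs measures may take $\Omega$ to be a point. On $\Omega\times\RR^d$ we use the Peyri\`ere probability $\bP$, given by $\bE f=\EE\int f\,d\mu$.

Let $K_0$ be a bounded Borel set which almost surely carries $\mu$. Let $(\Q_n)_{n\geq0}$ be finite Borel partitions of $K_0$, each one refining the previous one. Their elements are the \emph{cells} of level $n$, and $Q_n(x)$ is the cell containing $x$. We set
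$$I_n(x)=-\log\mu\big(Q_n(x)\big).$$
Let $\F_n$ be the $\sigma$-algebra generated by the first coordinate and by $Q_n(x)$. Thus $\bE[\,\cdot\,|\F_n]$ is the $\mu$-average over $Q_n(x)$. Finally, let $\tau$ be real analytic on $\RR$, with $\tau(1)=0$, and let
$$h=\tau'(1)>0,\qquad\Lambda(z)=-\tau(1-z)-hz,\qquad v=\Lambda''(0).$$
Observe that $\Lambda(0)=\Lambda'(0)=0$. We say that $\mu$ is \emph{regular}, with scaling function $\tau$, if the following properties hold for some positive constants $a,c,C,M,r_0$.
\begin{itemize}
\item[\bf(A)] The cells of level $n$ have diameter at most $Ce^{-n}$. For every $x\in K_0$, $K_0\cap B(x,n^{-a}e^{-n})\subset Q_n(x)$ as soon as $n$ is large enough.
\item[\bf(B)] There are a filtration $\G_n\subset\F_n$, real random variables $s_n$ with $s_0=0$, and random functions $\beta_n$, with $s_n$ and $\beta_n$ both $\G_n$-measurable, such that $\Phi_n(z)=\exp\big(zs_n+\beta_n(z)\big)$ satisfies
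$$\bE\big[\Phi_{n+1}(z)\,|\,\G_n\big]=e^{\Lambda(z)}\Phi_n(z)\qquad(|z|<r_0).$$
Here $\Lambda$ and $\beta_n$ are holomorphic for $|z|<r_0$ and real on the real axis, $|\beta_n|\leq M$ and $\beta_n(0)=0$.
\item[\bf(C)] $\bP\big(|I_n-hn-s_n|>t\big)\leq Ce^{-ct}$ for all $n$ and $t>0$.
\item[\bf(D)] If $\xi$ is $\G_\infty$-measurable, $|\xi|\leq1$ and $\bE[\xi|\G_{n+j}]=0$, then $\bE\big|\bE[\xi|\F_n]\big|\leq Ce^{-cj}$.
\end{itemize}
Property {\bf(B)} is a holomorphic version of the existence of auxiliary Gibbs measures used in \cite{BMP92}. It gives $\bE[e^{\theta(s_{n+L}-s_n)}|\G_n]\leq e^{2M+L\Lambda(\theta)}$ for small real $\theta$. Hence, for some $c>0$,
\begin{equation}\label{EQCHERNOFF}
\bP\big(|s_{n+L}-s_n|>t\,\big|\,\G_n\big)\leq C\exp\big(-c\min(t,t^2/L)\big).
\end{equation}
Together with {\bf(C)}, this shows that $I_n=hn+o(n^\gamma)$ $\bP$-almost surely, for every $\gamma>1/2$. In particular $\mu$ has no atoms and is exact dimensional of dimension $h$.

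We shall prove Theorems \ref{THMMAIN} and \ref{THMINV} for all regular measures. Let us check that this covers our two families.

\subsection{Gibbs measures}
The support is coded by a map $\pi$ defined on a mixing subshift of finite type, and $\mu$ is the image of the equilibrium state $\tilde\mu$ of $\varphi$. For a word $w$, let $r_w=\exp(\sup_{[w]}S_{|w|}\psi)$, where $S_n$ denotes the Birkhoff sum. Then $\diam\pi[w]\leq Cr_w$. Moreover there is a word $w_0$ such that
\begin{equation}\label{EQSEP}
|\pi(\mathbf i)-\pi(\mathbf j)|\geq cr_w\quad\textrm{whenever }\mathbf i\in[ww_0]\textrm{ and }\mathbf j\notin[w].
\end{equation}
For a repeller, take $\pi[w_0]$ in the relative interior of an element of the Markov partition and use bounded distortion. For a self-similar set, the open set may be chosen to meet the attractor \cite{Sch94}, and we take $\pi[w_0]$ inside it.

By the Gibbs property and the Borel--Cantelli lemma, there is $C$ such that, for $\tilde\mu$-almost every sequence and all large $j$, the word $w_0$ occurs between the positions $j$ and $j+C\log j$. Let $K_0$ be the image of these sequences. By \eqref{EQSEP}, each point of $K_0$ has a unique coding. The cells of level $n$ are the sets $K_0\cap\pi[w]$, where $w$ is a minimal word with $r_w\leq e^{-n}$. Property {\bf(A)} follows from \eqref{EQSEP}. We take $\G_n=\F_n$ and $s_n=I_n-hn$, so that {\bf(C)} and {\bf(D)} are trivial.

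Let $\mathcal L_z$ be the transfer operator of $(1-z)\varphi-\tau_\mu(1-z)\psi$, acting on H\"older functions. By the Ruelle--Perron--Frobenius theorem and analytic perturbation theory \cite{PP90}, for small complex $z$ there is a functional $\ell_z$, holomorphic in $z$, with $\ell_z\circ\mathcal L_z=\ell_z$ and $\ell_z(1)=1$. It is a measure for real $z$, and $\tilde\mu=f\ell_0$ for a positive H\"older function $f$. If $w$ defines a cell of level $n$, we write
$$\ell_z(f\one_{[w]})=\ell_z\big(\mathcal L_z^{|w|}(f\one_{[w]})\big)=\tilde\mu[w]^{1-z}e^{n\tau_\mu(1-z)}b_w(z).$$
By bounded distortion, the holomorphic functions $b_w$ are uniformly bounded, and $b_w(0)=1$. Thus $\beta_n=\log b_w$ is well defined and bounded on a smaller disc which does not depend on $w$. Now $\Phi_n(z)e^{-n\Lambda(z)}=\ell_z(f\one_{[w]})/\tilde\mu[w]$ is a martingale, which is {\bf(B)}.

\subsection{Mandelbrot measures}
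Let $\bar\mu$ be the limit measure before normalization, let $Y$ be its total mass and let $\EE_0$ be the expectation with respect to the weights. For a cube $Q$ of generation $g$, we have $\bar\mu(Q)=X_QY_Q$. Here $X_Q$ is $m^{-dg}$ times the product of the weights of $Q$ and of its ancestors, and $Y_Q$ is a copy of $Y$, independent of $X_Q$. Fix $p\in(1,2]$ with $\tau_\mu(p)>0$. By \cite{KP76}, $Y>0$ almost surely, $\EE_0Y=1$ and $\EE_0Y^p<\infty$.

We take for $\mathbb P$ the equivalent probability with density $Y$, so that $\bE f=\EE_0\int f\,d\bar\mu$. Under $\bP$, the point $x$ is uniformly distributed, and the weights $W_1(x),W_2(x),\dots$ of the cubes containing $x$ are independent, with the size-biased law of $W$.

The cells of level $n$ are given by the cubes of generation $g(n)=\lceil n/\log m\rceil$. Let $K_0$ be the set of points whose distance to the boundaries of these cubes exceeds $n^{-2}e^{-n}$ for all large $n$. It has full Lebesgue measure, which gives {\bf(A)}. Property {\bf(B)} holds with
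$$\G_n=\sigma(W_1,\dots,W_{g(n)}),\quad s_n=-\log X_{Q_n(x)}-hn,\quad\beta_n(z)=\big(g(n)\log m-n\big)\tau_\mu(1-z).$$
Next, $I_n-hn-s_n=\log Y-\log Y_{Q_n(x)}$. Under $\bP$, both $Y$ and $Y_{Q_n(x)}$ have the size-biased law of $Y$, which has finite moments of orders $-1$ and $p-1$. This gives {\bf(C)}.

Finally, let $\xi$ be as in {\bf(D)} and let $Q\in\Q_n$. Given the weights down to the level $n+j$, the integrals $\int_R\xi\,d\bar\mu$, for $R\in\Q_{n+j}$, are independent, centered and bounded by $X_RY_R$. For independent centered variables, $\EE|\sum Z_i|^p\leq2\sum\EE|Z_i|^p$ by \cite{vBE65}. Hence, given the weights down to the level $n$, the $p$-th moment of $\int_Q\xi\,d\bar\mu$ is at most $CX_Q^pe^{-j\tau_\mu(p)}$. Therefore
$$\bE\big|\bE[\xi|\F_n]\big|=\sum_{Q\in\Q_n}\EE_0\Big|\int_Q\xi\,d\bar\mu\Big|\leq Ce^{-j\tau_\mu(p)/p}.$$

\subsection{Polynomials and Gaussian weights}
We shall need an inequality of G. Freud (\cite{Fre71}, see also \cite[Theorem 1]{EI20}).
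\begin{lemma}\label{LEMFREUD}
Let $g$ be the centered Gaussian density of variance $\sigma^2$. There is an absolute constant $B$ such that, for every $m\geq1$ and every real polynomial $f$ of degree at most $m$,
$$\int|f'|g\leq\frac{B\sqrt m}{\sigma}\int|f|g\qquad\textrm{and}\qquad\int|xf(x)|g(x)\,dx\leq B\sigma\sqrt m\int|f|g.$$
\end{lemma}
\begin{proof}
We may assume that $\sigma=1$. The first inequality is Freud's theorem in $L^1$. An integration by parts bounds $\int|xf|g$ by $|f(0)|+\int|f'|g$. Since $|f(0)|\leq\int_0^1(|f|+|f'|)$, the second inequality follows.
\end{proof}

\section{Invariance of the spectrum}
In this section we prove Theorem \ref{THMINV}. We fix $\gamma\in(0,1/2)$, we let $N$ be a large integer and we set $\ell=\lceil N^{2\gamma}\rceil$. We deal with formal power series in $z$ with random coefficients. Expectations and estimates are taken coefficient by coefficient.

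A family of random variables, depending on $N$ and on other indices, is called \emph{moderate} if there is an exponent $C$ such that its $L^p$-norms are $O(\ell^C)$ for every finite $p$, uniformly in the other indices. Moderate families are stable under sums, products and conditional expectations. The inverse and the logarithm of a moderate series with constant term $1$ are moderate, and so is the exponential of a moderate series with constant term $0$. In this section, the exponents in the bounds $\ell^C$ and $\ell^CN^{-c}$ depend only on the order of the coefficient under consideration. The implied constants may depend on $\gamma$, on $p$, on the measures and on the map.

\subsection{Approximate martingales}
\begin{lemma}\label{LEMMART}
Let $\mu$ be regular. Almost surely, there are $\Q_n$-measurable series $U_n$ with constant term $1$ such that, with respect to $\mu$ and for $n\leq4N$:
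\begin{enumerate}[(a)]
\item $I_{n+2\ell}-I_n$, $U_{n+2\ell}/U_n$ and $\log U_n-zI_n-n\tau(1-z)$ are moderate;
\item the $L^1$-norm of $E_\mu[U_{n+2\ell}/U_n|\Q_n]-1$ is $O(1/N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the $(\G_n)$-martingale
$$M_n=\Phi_ne^{-n\Lambda}=\exp\big(z(s_n+hn)+n\tau(1-z)+\beta_n(z)\big)$$
and set $U_n=\bE[M_{n+\ell}|\F_n]$. We first work under $\bP$. By \eqref{EQCHERNOFF}, $M_{n+j}/M_n$ is moderate for $j\leq3\ell$, hence so is $U_n/M_n$. With {\bf(C)}, this gives (a) under $\bP$.

The series in (b) is the product of $M_n/U_n$ and $\bE[\xi|\F_n]$, where $\xi=(M_{n+3\ell}-M_{n+\ell})/M_n$ is moderate and satisfies $\bE[\xi|\G_{n+\ell}]=0$. We truncate each coefficient of $\xi$ at the height $e^{c\ell/2}$, recenter it and apply {\bf(D)}. This shows that the $L^1(\bP)$-norm of $\bE[\xi|\F_n]$ is exponentially small in $\ell$. The same is true for the product, because
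\begin{equation}\label{EQCS}
E|XY|\leq\big(E|X|\big)^{1/2}\big(E|X|Y^2\big)^{1/2}.
\end{equation}

It remains to pass from $\bP$ to $\mu$. If $\|X\|_{L^p(\bP)}=O(\ell^C)$, then $\mathbb P\big(\|X\|_{L^p(\mu)}>\ell^{C+1}\big)=O(\ell^{-p})$. For large $p$, this is summable over $N$ and $n\leq4N$, and the Borel--Cantelli lemma yields (a). We get (b) in the same way.
\end{proof}

\subsection{A common filtration}
Suppose that $\mu$ and $\nu$ are $\gamma$-related, through a map $T$ defined on $E$. Objects attached to $\nu$ carry a prime, and we pull them back to $E$ by $T$. Let $P$ be the normalized restriction of $\mu$ to $E$. Shrinking $E$, we may assume that $T_*P\leq C\nu$, that $E\subset K_0$ and $T(E)\subset K_0'$, and that the inclusion in {\bf(A)} holds from a fixed level on, at every point of $E$ and of $T(E)$. Since $\ell$ is much larger than $N^\gamma$, we obtain for large $N$ and $N/2\leq n\leq3N$ that, on $E$,
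\begin{equation}\label{EQREFINE}
\Q_{n+\ell}\textrm{ refines }\Q_n'\quad\textrm{and}\quad\Q'_{n+\ell}\textrm{ refines }\Q_n.
\end{equation}

From now on, ``moderate'' refers to $P$. Since $P\leq C\mu$ and $T_*P\leq C\nu$, part (a) of Lemma \ref{LEMMART} remains true for both measures. Let $\bar k=\lfloor N/2\ell\rfloor$ and $n_k=N+2k\ell$ for $0\leq k\leq\bar k$. A moderate family $(\xi_k)$ is called \emph{negligible} if
$$\frac1{\bar k}\sum_{k<\bar k}E_P|\xi_k|=O(\ell^CN^{-c})\quad\textrm{for some }C,c>0.$$
By \eqref{EQCS}, the product of a negligible family and of a moderate one is negligible. We write $E_k$ for $E_P[\,\cdot\,|\Q_{n_k}]$ and we set
$$X_k=U_{n_k},\qquad Y_k=E_k\big[U'_{n_k+\ell}\big].$$

\begin{lemma}\label{LEMCOMMON}
The series $X_{k+1}/X_k$, $Y_{k+1}/Y_k$ and $\log(X_k/Y_k)-n_k(\tau_\mu-\tau_\nu)(1-z)$ are moderate. The series $E_k[X_{k+1}/X_k]-1$ and $E_k[Y_{k+1}/Y_k]-1$ are negligible.
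\end{lemma}
\begin{proof}
Write $n=n_k$. By \eqref{EQREFINE}, $U'_{n-\ell}$ is $\Q_n$-measurable. Hence $Y_k/U'_{n-\ell}=E_k[U'_{n+\ell}/U'_{n-\ell}]$ is moderate, and so is $Y_{k+1}/Y_k$.

The ratio $D_n=P(Q_n(x))/\mu(Q_n(x))$ is a bounded $\mu$-martingale, and $P(D_n<e^{-t})\leq e^{-t}$. Thus $\log D_n$ is moderate. The same holds for its analogue $\log D_n'$. By \eqref{EQREFINE},
$$I'_{n-\ell}-\log D'_{n-\ell}\leq I_n-\log D_n\leq I'_{n+\ell}-\log D'_{n+\ell}.$$
So $I_n-I'_{n-\ell}$ is moderate, and the first assertion follows from Lemma \ref{LEMMART}(a).

Let now $\xi=U_{n+2\ell}/U_n-1$. We have
$$D_nE_k[\xi]=E_\mu\big[\xi(D_{n+2\ell}-D_n)\,|\,\Q_n\big]+D_nE_\mu[\xi|\Q_n],$$
so that $E_P|E_k[\xi]|\leq O(\ell^C)\|D_{n+2\ell}-D_n\|_{L^2(\mu)}+O(1/N)$. The squares of these norms have a bounded sum over $k$, so their mean is $O(\bar k^{-1/2})$. This proves the claim for $X$.

In the same way, $\eta_k=E_P[U'_{n+3\ell}/U'_{n+\ell}|\Q'_{n+\ell}]-1$ is negligible. Since $\Q'_{n+\ell}$ refines $\Q_n$, we have $E_k[Y_{k+1}/Y_k]-1=E_k[\eta_kU'_{n+\ell}/Y_k]$, which is negligible.
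\end{proof}

\subsection{Proof of Theorem \ref{THMINV}}
Let $d_k^j$ and $\kappa_j$ be the coefficients of $z^j$ in $\log(X_k/Y_k)$ and in $(\tau_\mu-\tau_\nu)(1-z)$, and let $\nabla^j_k=d^j_{k+1}-d^j_k$. We prove by induction on $j\geq1$ that, if $\gamma$ is small enough in terms of $j$, then $\kappa_j=0$ and $(\nabla_k^j)$ is negligible.

Assume this for all smaller orders, and compare the coefficients of $z^j$ in
$$\frac{X_{k+1}}{X_k}=\frac{Y_{k+1}}{Y_k}\exp\Big(\sum_{i\geq1}\nabla_k^iz^i\Big).$$
We find that $\nabla_k^j$ is, up to a negligible term, the coefficient of $z^j$ in $X_{k+1}/X_k-Y_{k+1}/Y_k$. By Lemma \ref{LEMCOMMON}, $E_k[\nabla_k^j]$ is negligible. The same lemma gives
$$\sum_{k<\bar k}E_P\nabla_k^j=2\bar k\ell\kappa_j+O(\ell^C).$$
Hence $\kappa_j=O(\ell^CN^{-c})$. If $2\gamma C<c$, we let $N\to\infty$ and get $\kappa_j=0$.

It follows that $d_k^j$ is moderate. Then the identity
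$$\sum_{k<\bar k}E_P(\nabla_k^j)^2=E_P(d^j_{\bar k})^2-E_P(d_0^j)^2-2\sum_{k<\bar k}E_P\big(d_k^jE_k[\nabla_k^j]\big)$$
shows that $(\nabla_k^j)$ is negligible. This completes the induction and the proof of Theorem \ref{THMINV}.

\smallskip

Since scaling functions are analytic, we also get $(3)\Rightarrow(1)$ in Theorem \ref{THMMAIN}. The implication $(2)\Rightarrow(3)$ is obvious.

\section{Isomorphisms - the combinatorial part}
\subsection{Labellings}
In this section, $\mu$ and $\nu$ are deterministic nonatomic probability measures, with partitions satisfying {\bf(A)}. We fix $h>0$ and the following data, which are common to both measures:
\begin{itemize}
\item an increasing concave function $\ell\geq0$ on $[0,\infty)$ with $\ell(t)=o(t)$;
\item integers $n_0<n_1<\cdots$ whose gaps $L_k=n_k-n_{k-1}$ satisfy $L_k\leq L_{k+1}\leq2L_k$ and $L_k\leq\ell(n_k)$ for large $k$, and such that $\eta_k=e^{-hL_k/10}$ is summable;
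\item a subgroup $\Gamma$ of $\ZZ$ and probability vectors $\pi_k$ on $\Gamma$ such that $\|\pi_k-\pi_k(\cdot-u)\|_1\to0$ for every $u\in\Gamma$.
\end{itemize}
A \emph{labelling} of $\mu$ is a family of $\Q_{n_k}$-measurable functions $w_{k,u}\geq0$, defined for $u\in\Gamma$ and large $k$, such that $\sum_uw_{k,u}\leq1$ and:
\begin{itemize}
\item[\bf(L1)] $w_{k,u}=0$ unless $|I_n-hn-u|\leq hL_k/6$ for both $n=n_{k-1}$ and $n=n_k$;
\item[\bf(L2)] $\sum_ke_k<\infty$, where $e_k=\sum_{Q\in\Q_{n_{k-1}}}e_k(Q)$ and
$$e_k(Q)=\sum_{u,u'}\Big|\int_Qw_{k,u}\big(w_{k+1,u'}-\pi_k(u'-u)\big)\,d\mu\Big|.$$
\end{itemize}
One should think of $w_{k,u}(x)$ as the probability that $x$ receives the label $u$ at the stage $k$. The \emph{defect} of the labelling is $\limsup_k\int(1-\sum_uw_{k,u})\,d\mu$.

\begin{proposition}\label{PROPISO}
Suppose that $\mu$ and $\nu$ admit labellings with arbitrarily small defect. Then there is an isomorphism $T$ from $\mu$ to $\nu$ such that $\delta_T\leq6\ell(\lambda)+a\log\lambda+C_E$ on compact sets $E$ of measure arbitrarily close to $1$.
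\end{proposition}

\subsection{At a fixed stage}
Fix labellings of $\mu$ and $\nu$. The \emph{overlap} of two families of cells $\A\subset\Q_{n_{k-1}}$ and $\B\subset\Q'_{n_{k-1}}$ is
$$\ov(\A,\B)=\sum_u\min\Big(\sum_{Q\in\A}\int_Qw_{k,u}\,d\mu,\ \sum_{Q'\in\B}\int_{Q'}w'_{k,u}\,d\nu\Big).$$

\begin{lemma}\label{LEMSTEP}
Let $k$ be large and let $\A,\B$ be as above. There are finitely many disjoint Borel sets $A_i$, disjoint Borel sets $B_i$, and families $\A_i\subset\Q_{n_k}$ and $\B_i\subset\Q'_{n_k}$ with the following properties. Each $A_i$ lies in one cell of $\A$ and contains the cells of $\A_i$. Each $B_i$ lies in one cell of $\B$ and contains the cells of $\B_i$. Moreover $\mu(A_i)=\nu(B_i)$ and
$$\sum_i\ov(\A_i,\B_i)\geq\ov(\A,\B)-\sum_{Q\in\A}\big(\eta_k\mu(Q)+e_k(Q)\big)-\sum_{Q'\in\B}\big(\eta_k\nu(Q')+e'_k(Q')\big).$$
\end{lemma}
\begin{proof}
Write $L=L_k$, $m(Q,u)=\int_Qw_{k,u}\,d\mu$ and $m'(Q',u)=\int_{Q'}w'_{k,u}\,d\nu$. Let $\Sigma$ be the sum of the masses of the cells of $\A$ and $\B$.

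For a fixed $u$, we lay intervals of lengths $m(Q,u)$, $Q\in\A$, end to end starting from $0$. We do the same with the lengths $m'(Q',u)$. For a triple $i=(Q,Q',u)$, let $m_i$ be the length of the intersection of the two corresponding intervals. Then $\sum_im_i=\ov(\A,\B)$.

The number of triples with label $u$ and $m_i>0$ is at most the number of cells with $m(Q,u)>0$ or $m'(Q',u)>0$. By {\bf(L1)}, such a cell has mass at least $e^{-hL/6}\bar m_u$, where $\bar m_u=e^{-hn_{k-1}-u}$. Moreover each cell occurs for $O(L)$ values of $u$. We discard the triples with $m_i<e^{-hL/3}\bar m_u$. Their total mass is $O(Le^{-hL/6}\Sigma)$.

We now distribute the cells $R\in\Q_{n_k}$ independently and at random. A cell $R\subset Q$ is given to the triple $i=(Q,Q',u)$ with probability $w_{k,u}(R)m_i/m(Q,u)$. These probabilities add up to at most $1$. Let $\hat A_i$ be the union of the cells given to $i$. By {\bf(L1)}, each of them has mass at most $e^{-5hL/6}\bar m_u\leq e^{-hL/2}m_i$. Thus, for $0\leq f\leq1$, the variance of $\int_{\hat A_i}f\,d\mu$ is at most $e^{-hL/2}m_i^2$. By Chebyshev's inequality,
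\begin{equation}\label{EQSAMPLE}
\Big|\int_{\hat A_i}f\,d\mu-\frac{m_i}{m(Q,u)}\int_Qw_{k,u}f\,d\mu\Big|\leq e^{-hL/8}m_i
\end{equation}
with probability at least $1-e^{-hL/4}$. We require \eqref{EQSAMPLE} for $f=1$ and for all $f=w_{k+1,u'}$. Only $O(L)$ of these conditions are nontrivial, since $w_{k,u}w_{k+1,u'}=0$ when $|u'-u|>hL/2$.

We build $\hat B_i$ in the same way and we discard the triples for which some condition fails. The expected loss is $O(Le^{-hL/4}\Sigma)$, and we fix an outcome which does at least as well.

For each remaining triple, choose $A_i\subset\hat A_i$ of measure exactly $(1-e^{-hL/8})m_i$, made of whole cells and of a part of at most one more cell. Let $\A_i$ be the family of these whole cells. They cover $\hat A_i$ up to a mass $3e^{-hL/8}m_i$. We define $B_i$ and $\B_i$ similarly. By \eqref{EQSAMPLE}, the $\ell^1$-distance between the vectors $\big(\sum_{R\in\A_i}\int_Rw_{k+1,u'}\,d\mu\big)_{u'}$ and $m_i\pi_k(\cdot-u)$ is at most
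$$\frac{m_i}{m(Q,u)}\sum_{u'}\Big|\int_Qw_{k,u}\big(w_{k+1,u'}-\pi_k(u'-u)\big)\,d\mu\Big|+O(Le^{-hL/8}m_i).$$
A similar bound holds for $\B_i$, and $\ov(\A_i,\B_i)$ is at least $m_i$ minus these two distances. We conclude by summing over $i$, since $\sum_{Q'}m_{(Q,Q',u)}\leq m(Q,u)$ and $Le^{-hL/8}=o(\eta_k)$.
\end{proof}

\subsection{Proof of Proposition \ref{PROPISO}}
Let $X$ and $X'$ be Borel sets with $\mu(X)=\nu(X')=\kappa>0$. We claim that there are a compact set $E\subset X$ of positive measure and a measure-preserving injection $T:E\to X'$ such that, for all large $k$ and all $x,y\in E$,
\begin{equation}\label{EQSCALE}
|x-y|<n_k^{-a}e^{-n_k}\implies|Tx-Ty|\leq Ce^{-n_{k-1}},
\end{equation}
and such that the same holds for $T^{-1}$.

Choose labellings with defect less than $\kappa/20$. Choose finite unions of cells $Y$ and $Y'$ which approximate $X$ and $X'$ in measure to within $\kappa/20$. Let $\alpha_k(u)=\int_Yw_{k,u}\,d\mu$ and $\alpha'_k(u)=\int_{Y'}w'_{k,u}\,d\nu$. We fix $k_1$ so large that $Y$ and $Y'$ are unions of cells of level $n_{k_1-1}$, that $\alpha_{k_1}$ and $\alpha'_{k_1}$ have mass at least $0.9\kappa$, and that $\sum_{k\geq k_1}(2\eta_k+e_k+e_k')<\kappa/20$.

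By {\bf(L2)}, $\alpha_{k+1}\geq\alpha_k*\pi_k$ up to an error of $\ell^1$-norm at most $e_k$. Moreover, if $\Pi=\pi_{k_1}*\cdots*\pi_{k-1}$, our assumption on $(\pi_k)$ gives
$$\big\|\alpha_{k_1}*\Pi-\|\alpha_{k_1}\|_1\Pi\big\|_1\to0\qquad(k\to\infty).$$
The same is true for $\nu$. Hence $\sum_u\min(\alpha_k(u),\alpha'_k(u))\geq0.8\kappa$ for some large $k=k_2$.

We apply Lemma \ref{LEMSTEP} to the families of the cells of level $n_{k_2-1}$ contained in $Y$ and in $Y'$. We then apply it to each $(\A_i,\B_i)$, and so on. This gives a tree of nested pairs $(A,B)$ with $\mu(A)=\nu(B)$. At each stage, the sum of the overlaps is at least $0.75\kappa$, hence so is the sum of the measures of the pairs.

Let $E_0$ (resp. $E_0'$) be the set of points which belong to some $A$ (resp. $B$) at every stage. Then $\mu(E_0)\geq0.75\kappa$, and $\mu(A\cap E_0)=\nu(B\cap E_0')$ for every pair. The diameters of the pairs tend to zero. Thus $E_0$ and $E_0'$ are mapped into the space of branches of the tree by Borel injections, with the same image measure. We obtain a measure-preserving Borel bijection $T$ between subsets of full measure of $E_0$ and $E_0'$, which respects all the pairs.

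The set $E_0\cap X\cap T^{-1}(X')$ has positive measure. It contains a compact set $E$ of positive measure such that the inclusion in {\bf(A)} holds from a fixed level on, on $E$ and on $T(E)$. Let $x,y\in E$ satisfy the assumption of \eqref{EQSCALE}, and let $(A,B)$ be the pair of stage $k$ with $x\in A$. Since $x$ survives at the next stage, $Q_{n_k}(x)\subset A$. So $y\in A$, and both $Tx$ and $Ty$ lie in $B$, which is contained in a cell of level $n_{k-1}$. This proves \eqref{EQSCALE}. The argument for $T^{-1}$ is symmetric, and the claim is proved.

\smallskip

Take now a maximal family of such maps with disjoint domains and disjoint images. It is countable. By the claim, the domains and the images have full measure, so that we get an isomorphism $T$. On a finite union $E$ of these domains, $T$ is a homeomorphism onto its image, and \eqref{EQSCALE} still holds for $T$ and $T^{-1}$.

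Let $x,y\in E$ be close, and write $|x-y|=e^{-t}$ and $|Tx-Ty|=e^{-t'}$. We use \eqref{EQSCALE} with the largest admissible $k$ and get
$$t-t'\leq L_k+L_{k+1}+a\log n_{k+1}+C\leq3\ell(t)+a\log t+C'.$$
Similarly $t'-t\leq3\ell(t')+a\log t'+C'$, and in particular $t'\leq2t$. This gives the result, since $\ell(2t)\leq2\ell(t)$. Pairs of points which are not close are handled by compactness.

\subsection{When no label is needed}
\begin{corollary}\label{CORNOLABEL}
Suppose that, for both measures, almost every point satisfies $|I_n-hn|\leq hL_k/6$ for $n\in\{n_{k-1},n_k\}$ and all large $k$. Then the conclusion of Proposition \ref{PROPISO} holds.
\end{corollary}
\begin{proof}
Take $\Gamma=\{0\}$. Let $w_{k,0}$ be the indicator of the set where the inequality holds at all the stages $k_0,\dots,k$. Then $e_k=\int(w_{k,0}-w_{k+1,0})\,d\mu$ is summable, and the defect tends to $0$ as $k_0\to\infty$.
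\end{proof}

\begin{proof}[Proof of Theorem \ref{THMDIM}]
As cells of level $n$, we use dyadic cubes of generation $\lceil n/\log2\rceil$. By Fubini's theorem and the Borel--Cantelli lemma, almost every translate of the dyadic grid satisfies {\bf(A)} with $a=2$ on a set of full measure. Then $I_n/n\to h$ almost everywhere.

Choose an increasing sequence $(N_j)$ such that, for both measures, $\sup_{n\geq N_j}|I_n/n-h|\leq j^{-2}$ outside a set of measure $2^{-j}$. Let $\ell_0(t)=o(t)$ be increasing and concave, larger than $\sqrt t$, and larger than $t/j$ on $[N_j,N_{j+1})$. Then $I_n-hn=o(\ell_0(n))$ almost everywhere. Corollary \ref{CORNOLABEL} applies with $n_0$ large, $L_k=\lceil\ell_0(n_{k-1})\rceil$ and $\ell=\ell_0+1$. For regular measures, we use their own partitions and take $\ell_0(t)=t^\gamma$, with $1/2<\gamma<1$.
\end{proof}

\section{Isomorphisms - the analytic part}
Let $\mu$ be regular with $v>0$, and set $\Lambda_1(z)=\Lambda(z)-vz^2/4$. The next proposition is the key step. By (b), the law of a label depends on the past only through $\Phi_n$, and linearly. By (c), the mean of $\Phi_{n+L}$ given the label is a universal function. Thus the law of the next label will be universal too.

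\begin{proposition}\label{PROPLABEL}
There is an integer $\Delta\geq1$ such that, for every small $\veps>0$, there are $t_0,c>0$ with the following property. For all $n$ and all large $L$, there are $\G_{n+L}$-measurable variables $\omega_u\geq0$, $u\in\Delta\ZZ$, such that $\sum_u\omega_u\leq1$ and, with $\rho_u=\bE[\omega_u|\G_n]$:
\begin{enumerate}[(a)]
\item $\omega_u=0$ unless $|u-s_n|\leq\veps L$ and $|s_{n+L}-s_n|\leq2\veps L$;
\item $\sum_u\rho_u\geq1-e^{-cL}$ and, for every $u$,
$$\Big|\rho_u-\frac\Delta{2\pi}\int_{-t_0}^{t_0}\Phi_n(it)e^{L\Lambda_1(it)-itu}\,dt\Big|\leq e^{-cL};$$
\item $\big|\bE[\omega_u\Phi_{n+L}(it)|\G_n]-\rho_ue^{itu-vLt^2/4}\big|\leq e^{-cL}\rho_u$ for every $u$ and $|t|\leq t_0$.
\end{enumerate}
The constants and the thresholds depend on $\mu$ only through $\Lambda$, $r_0$ and $M$.
\end{proposition}

During its proof, $E$ and $P$ refer to the conditional law given $\G_n$. We set
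$$S=s_{n+L}-s_n,\qquad H=e^{\beta_{n+L}},\qquad\Theta(z)=e^{zS}H(z),\qquad F(z)=E\,\Theta(z)=e^{L\Lambda(z)+\beta_n(z)}.$$
The constants denoted by $C$, and those implied by $O$ and $\asymp$, depend only on $\Lambda,r_0,M$. There is one exception: in exponentially small terms $O(e^{-cL})$, the constants may depend on all the parameters other than $n$ and $L$. The integer $L$ is large in terms of these parameters.

\subsection{A smooth substitute for the law of $S$}
Fix $t_1\in(0,1]$ such that $4t_1<r_0$ and $|\Lambda''(z)-v|\leq v/8$ for $|z|\leq4t_1$. Let $\Psi$ be $\Lambda$ or $\Lambda_1$. On this disc $\re\Psi''\geq3v/8$, so that
\begin{equation}\label{EQDECAY}
\re\Psi(\theta+it)\leq\Psi(\theta)-3vt^2/16.
\end{equation}
If $\veps_0$ is small and $|x|\leq\veps_0L$, the equation $L\Psi'(\theta)=x$ has a real solution with $|\theta|\leq3|x|/(vL)\leq t_1/2$. We set $R_\Psi(x)=\theta x-L\Psi(\theta)$, so that $R_\Psi'=\theta$ and $R_\Psi''=1/(L\Psi''(\theta))$. We fix $\veps_0$ so small that $R_\Psi\leq vt_1^2L/16$ on this range. We also define the real function
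$$p_\Psi(x)=\frac1{2\pi}\int_{-t_1}^{t_1}e^{L\Psi(it)+\beta_n(it)-itx}\,dt.$$

\begin{lemma}\label{LEMSADDLE}
For $|x|\leq\veps_0L$, we have $p_\Psi(x)\asymp L^{-1/2}e^{-R_\Psi(x)}$. For $0<\veps\leq\veps_0$ and $|x|\geq\veps L$, we have $p_\Psi(x)=O(e^{-cL})$.
\end{lemma}
\begin{proof}
This is the saddle point method. We replace the segment of integration by the polygonal path through $-it_1$, $\theta-it_1$, $\theta+it_1$ and $it_1$. By convexity, $L\Psi(\theta')\leq\theta'x$ for $\theta'$ between $0$ and $\theta$. So, by \eqref{EQDECAY}, the horizontal sides contribute $O(e^{-3vt_1^2L/16})$. On the vertical side we rescale $t$ by $\sqrt L$. By \eqref{EQDECAY} and Taylor's formula, its contribution is
$$e^{-R_\Psi(x)}\big(2\pi L\Psi''(\theta)\big)^{-1/2}\big(e^{\beta_n(\theta)}+o(1)\big),$$
uniformly. For $|x|\geq\veps L$, we use the path associated with $\pm\veps L$.
\end{proof}

We write $p,R$ when $\Psi=\Lambda$ and $p_1,R_1$ when $\Psi=\Lambda_1$. The law of $S$ may be discrete, and $H$ may be correlated with $S$ in an arbitrary way. Nevertheless, $p$ describes them up to boundary terms.

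\begin{lemma}\label{LEMFLUX}
For $|x|\leq\veps_0L$, there are functions $G_x$, holomorphic for $|z|<t_1$ and real on the real axis, such that $|G_x(z)|\leq Cp(x)|e^{zx}|$ for $|z|\leq t_1/2$ and
$$E\big[\one_{\{x<S\leq x'\}}\Theta(z)\big]=\int_x^{x'}e^{zy}p(y)\,dy+G_{x'}(z)-G_x(z).$$
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the left half of the circle $|\zeta|=t_1$, from $-it_1$ to $it_1$. We set
$$T_x(z)=\frac1{2\pi i}\int_{\mathcal C}F(\zeta)\frac{e^{(z-\zeta)x}}{z-\zeta}\,d\zeta,\qquad G_x(z)=E\big[\one_{\{S\leq x\}}\Theta(z)\big]-T_x(z).$$
Since $\partial_xT_x(z)=e^{zx}p(x)$, only the bound on $G_x$ needs a proof. Let $L\Lambda'(\theta)=x$ and $y=S-x$. We first show that
\begin{equation}\label{EQCONC}
E\Big[\frac{e^{\theta y}}{1+y^2}\Big]\leq Cp(x).
\end{equation}
We have $\int_{-1}^1(1-|t|)^2e^{its}dt=4(s-\sin s)/s^3\asymp(1+s^2)^{-1}$. For small $\eta>0$, the function $(1-|t|)_+^2\big(H(\theta+i\eta t)-H(\theta)\big)$ and its second distributional derivative have total mass $O(\eta)$. So its Fourier transform is $O(\eta)(1+s^2)^{-1}$. Since $H(\theta)\geq e^{-M}$, we may fix $\eta$ such that
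$$\frac{e^{\theta y}}{1+y^2}\leq C\re\int_{-1}^1(1-|t|)^2e^{(\theta+i\eta t)y}H(\theta+i\eta t)\,dt.$$
The expectation of the right-hand side is at most $Ce^{-\theta x}\int_{-1}^1|F(\theta+i\eta t)|\,dt$. By \eqref{EQDECAY} and Lemma \ref{LEMSADDLE}, this gives \eqref{EQCONC}.

Let $\chi$ be a smooth function, equal to $1$ on $[-t_1,t_1]$ and supported in $[-2t_1,2t_1]$. Let $|z|\leq t_1/2$ and write $\zeta=\theta+it$. Suppose first that $\re z>\theta$. For $y\neq0$, Fourier inversion gives $\frac1{2\pi}\int_\RR e^{\zeta y}(z-\zeta)^{-1}dt=\one_{\{y\leq0\}}e^{zy}$. Hence
\begin{equation}\label{EQCAUCHY}
\one_{\{y\leq0\}}e^{zy}H(z)-\frac1{2\pi}\int\chi(t)\frac{e^{\zeta y}H(\zeta)}{z-\zeta}\,dt=\frac{e^{\theta y}}{2\pi}\int e^{ity}k(t)\,dt,
\end{equation}
where
$$k(t)=\chi(t)\frac{H(z)-H(\zeta)}{z-\zeta}+\big(1-\chi(t)\big)\frac{H(z)}{z-\zeta}.$$
The function $k$ is smooth and $\|k''\|_1\leq C$. Moreover it differs from $iH(z)(1-\chi(t))/t$ by a function of bounded $L^1$-norm, and the (improper) Fourier integral of $(1-\chi(t))/t$ is bounded. So the left-hand side of \eqref{EQCAUCHY} is $O\big(e^{\theta y}/(1+y^2)\big)$. By left continuity, this also holds at $y=0$.

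We multiply by $e^{zx}$, take expectations and use \eqref{EQCONC}:
$$E\big[\one_{\{S\leq x\}}\Theta(z)\big]=\frac1{2\pi}\int\chi(t)F(\zeta)\frac{e^{(z-\zeta)x}}{z-\zeta}\,dt+O\big(p(x)|e^{zx}|\big).$$
In $T_x(z)$, we may replace $\mathcal C$ by the polygonal path of Lemma \ref{LEMSADDLE} without crossing the pole. Its horizontal sides, as well as the part $|t|\geq t_1$ of the last integral, contribute $O(e^{-3vt_1^2L/16}|e^{zx}|)$. This proves the bound on $G_x(z)$.

If $\re z<\theta$, formula \eqref{EQCAUCHY} holds with $\one_{\{y\leq0\}}-1$ in place of $\one_{\{y\leq0\}}$. This adds $F(z)$ to the expression of $E[\one_{\{S\leq x\}}\Theta(z)]$. The path now crosses the pole, which adds $F(z)$ to the expression of $T_x(z)$ as well. The case $\re z=\theta$ follows by continuity.
\end{proof}

\subsection{Proof of Proposition \ref{PROPLABEL}}
We shall choose successively a large $D\geq1$, a large integer $\Delta$, a small $\veps$ and a small $\kappa$. We always assume that $4\veps\leq\veps_0$ and $\veps(D+\Delta)\leq1$. We translate the labels by $-s_n$, so that $u$ now runs over $\Delta\ZZ-s_n$.

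Let $\sigma^2=vL/2$, let $g_u$ be the Gaussian density with mean $u$ and variance $\sigma^2$, and let $J=(-2\veps L,2\veps L]$. We set $\rho(u)=\Delta p_1(u)$ and, for $|u|\leq4\veps L$,
$$\tilde p=\sum_{|u'|\leq4\veps L}\rho(u')g_{u'},\qquad w_u=\frac{\rho(u)g_u}{\tilde p},\qquad W_u=\sum_{-4\veps L\leq u'\leq u}w_{u'}.$$
Our first guess for $\omega_u$ is $w_u(S)$. Because of the terms $G_x$, it is not accurate enough, and we shall correct it by moving a little weight between neighbouring labels.

\medskip
\noindent{\bf Step 1.} \emph{On $\bar J$, we have $\tilde p=(1+O(e^{-cL}))p$.}

We compute $\sum_u\rho(u)g_u(x)$, over the whole lattice, by the Poisson summation formula. Since $L\Lambda_1(it)-\sigma^2t^2/2=L\Lambda(it)$, the zero frequency gives $p(x)$. By \eqref{EQDECAY}, the others contribute at most
$$C\sum_{j\neq0}\int_{-t_1}^{t_1}\exp\Big(-\frac{3vLt^2}{16}-\frac{vL}4\Big(t+\frac{2\pi j}\Delta\Big)^2\Big)dt=O(e^{-c_\Delta L}),$$
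where $c_\Delta>0$ does not depend on $\veps$. The terms with $|u|>4\veps L$ contribute $O(e^{-4\veps^2L/v})$. On the other hand $R(x)\leq4x^2/(7vL)$, so that $p\geq e^{-3\veps^2L/v}$ on $\bar J$. It is thus enough to require $3\veps^2/v<c_\Delta$.

The derivatives of $R$, $R_1$ and $\log g_u$ are $O(\veps)$ in the ranges under consideration. Therefore $p(x)$, $\rho(u)$, $g_u(x)$ and $w_u(x)$ change by bounded factors when $x\in\bar J$ moves by at most $D$, or when $u$ moves by $\Delta$. Using Lemma \ref{LEMFLUX} at $z=0$, we may fix $D$ so large that $P(S\in J')\asymp\int_{J'}p$ for every interval $J'=(x,x+D]\subset J$. For such an interval,
\begin{equation}\label{EQLOCAL}
E\big[\one_{J'}(S)w_u(S)\big]\asymp\rho(u)\int_{J'}g_u.
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{On $J$, we have $|W_u'|\leq Cw_u/\Delta$.}

Fix $x\in J$. The probability vector $(w_u(x))_u$ is proportional, up to bounded factors, to $e^{-V(u)}$, where $V(u)=R_1(u)+(x-u)^2/(2\sigma^2)$. We have $\sigma^{-2}\leq V''\leq3\sigma^{-2}$, and $V$ attains its minimum at a point $u^*$ between $0$ and $x$. In particular $\max_uw_u(x)\leq C\Delta/\sigma$.

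If $u'\geq u\geq u^*$, then $V(u')-V(u)\geq\big((u'-u^*)^2-(u-u^*)^2\big)/(2\sigma^2)$. Summing over the lattice, and using $|u-u^*|\leq8\veps L\leq C\sigma^2/\Delta$, we get
$$\sum_{u'\geq u}\big(|u'-u^*|+\sigma\big)w_{u'}(x)\leq C\frac{\sigma^2}\Delta w_u(x).$$
A symmetric estimate holds for $u\leq u^*$. Applied to the two lattice points around $u^*$, they show that the mean $\bar u=\sum_uuw_u(x)$ satisfies $|\bar u-u^*|\leq C\sigma$. The claim follows, because
$$W_u'(x)=\frac1{\sigma^2}\sum_{u'\leq u}(u'-\bar u)w_{u'}(x)=-\frac1{\sigma^2}\sum_{u'>u}(u'-\bar u)w_{u'}(x).$$

\medskip
\noindent{\bf Step 3.} \emph{The correction.}

Let $|u|\leq\veps L+\Delta$ and $m=\lfloor\kappa L\rfloor$. We define
$$Y_u(z)=\int_JG_x(z)W_u'(x)\,dx.$$
Let $f$ be a real polynomial of degree at most $m$, and let $\|f\|_u=\int|f|g_u$. For $Z$ holomorphic near $0$, we write $Z[f]=\big(f(d/dz)Z\big)(0)$. Thus $Z[f]=\sum_ja_jf^{(j)}(x)$ if $Z(z)=e^{zx}\sum_ja_jz^j$.

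By Lemma \ref{LEMFREUD}, $\|f^{(j)}\|_u\leq(C\sqrt\kappa)^j\|f\|_u$. By Cauchy's inequalities, $|G_x[f]|\leq Cp(x)\sum_j(2/t_1)^j|f^{(j)}(x)|$. With Steps 1 and 2 we get, if $\kappa$ is small,
\begin{equation}\label{EQUPPER}
|Y_u[f]|\leq\frac C\Delta\rho(u)\|f\|_u.
\end{equation}
We claim that, if $\kappa$ is small enough, we also have
\begin{equation}\label{EQLOWER}
\rho(u)\|f\|_u\leq CE\big[\one_J(S)w_u(S)|\Theta[f]|\big].
\end{equation}
Indeed, by the second inequality of Lemma \ref{LEMFREUD}, at least half of $\|f\|_u$ comes from $|x-u|\leq\veps L/2$. We cover this range by disjoint intervals $J'\subset J$ of length $D$. Recall that $H(0)=1$, and that $\sup_{J'}|f^{(j)}|\leq\int_{J'}(|f^{(j)}|+|f^{(j+1)}|)$. Hence, when $S\in J'$,
$$|\Theta[f]|\geq\sup_{J'}|f|-C\sum_{j\geq1}t_1^{-j}\int_{J'}|f^{(j)}|.$$
By \eqref{EQLOCAL},
$$CE\big[\one_{J'}(S)w_u(S)|\Theta[f]|\big]\geq\rho(u)\Big(\int_{J'}|f|g_u-CD\sum_{j\geq1}t_1^{-j}\int_{J'}|f^{(j)}|g_u\Big).$$
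The sum of the right-hand sides is at least $\rho(u)\big(\frac12-CD\sqrt\kappa\big)\|f\|_u$, and \eqref{EQLOWER} follows.

By \eqref{EQUPPER}, \eqref{EQLOWER} and the Hahn--Banach theorem, there is a real random variable $\psi_u$ such that
$$|\psi_u|\leq\frac C\Delta\one_J(S)w_u(S)\qquad\textrm{and}\qquad E\big[\psi_u\Theta[f]\big]=Y_u[f]\quad\textrm{whenever }\deg f\leq m.$$
To obtain a $\G_{n+L}$-measurable $\psi_u$, we apply this theorem only once for each label, in $L^1(\G_{n+L},\bP)$, to polynomials with bounded $\G_n$-measurable coefficients. The constant $C$ does not depend on $\Delta$. So we may fix $\Delta$ such that
\begin{equation}\label{EQPSI}
|\psi_u|\leq\tfrac12\one_J(S)\min\big(w_u(S),w_{u+\Delta}(S)\big).
\end{equation}

The function $Z_u(z)=E[\psi_u\Theta(z)]-Y_u(z)$ has a zero of order at least $\kappa L$ at the origin. By \eqref{EQLOCAL} and Step 2, $|e^{-zu}Z_u(z)|\leq C\rho(u)e^{4\veps L|z|}$ for $|z|\leq t_1/2$. Let $r=\min(t_1/2,\kappa/(8\veps))$ and $t_0=r/e$. The Schwarz lemma on the disc of radius $r$ yields
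\begin{equation}\label{EQSCHWARZ}
|Z_u(it)|\leq C\rho(u)e^{-\kappa L/2}\qquad(|t|\leq t_0).
\end{equation}

\medskip
\noindent{\bf Step 4.} \emph{The weights.}

We set
$$\omega_u=\one_J(S)w_u(S)+\psi_u-\psi_{u-\Delta}\quad\textrm{if }|u|\leq\veps L,\qquad\omega_u=0\quad\textrm{otherwise}.$$
Then (a) holds, and $\omega_u\geq0$ by \eqref{EQPSI}. Let $w^*=\sum_{\veps L<|u|\leq4\veps L}w_u$. The corrections telescope, so \eqref{EQPSI} also gives
$$\one_J(S)\big(1-2w^*(S)\big)\leq\sum_u\omega_u\leq1.$$
For $|x|\leq\veps L/2$, we have $\tilde p(x)w^*(x)=O(e^{-\veps^2L/(4v)})$ and $R(x)\leq\veps^2L/(7v)$, hence $w^*(x)=O(e^{-cL})$. With \eqref{EQCHERNOFF}, this proves the first part of (b).

By Lemma \ref{LEMFLUX} and an integration by parts,
$$E\big[\one_J(S)w_u(S)\Theta(z)\big]=\int_Je^{zx}w_u(x)p(x)\,dx+\Big[w_u(x)G_x(z)\Big]_{-2\veps L}^{2\veps L}-Y_u(z)+Y_{u-\Delta}(z).$$
Let $z=it$ with $|t|\leq t_0$, and let $|u|\leq\veps L$. By Step 1, the integral equals $\rho(u)\big(e^{itu-\sigma^2t^2/2}+O(e^{-cL})\big)$, and the boundary terms are $\rho(u)O(e^{-cL})$. Adding the corrections replaces $-Y_u+Y_{u-\Delta}$ by $Z_u-Z_{u-\Delta}$. By \eqref{EQSCHWARZ},
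$$E\big[\omega_u\Theta(it)\big]=\rho(u)\big(e^{itu-vLt^2/4}+O(e^{-cL})\big).$$
In particular $E\omega_u=\rho(u)(1+O(e^{-cL}))$. Translating the labels back, we obtain (c).

Finally, by Lemma \ref{LEMSADDLE}, $E\omega_u=\Delta p_1(u)+O(e^{-cL})$ for every $u$. By \eqref{EQDECAY}, replacing $t_1$ by $t_0$ in the definition of $p_1$ costs $O(e^{-cL})$. This is the second part of (b), and Proposition \ref{PROPLABEL} is proved.

\subsection{End of the proof of Theorem \ref{THMMAIN}}
Let $\mu$ and $\nu$ be regular with the same scaling function. We may use the same constants in {\bf(A)}--{\bf(D)} for both. For a large $A$, we set
$$l_k=\lceil A\log(k+2)\rceil,\qquad n_0=0,\qquad n_k=n_{k-1}+2l_k,\qquad n_k^*=n_{k-1}+l_k,$$
and $\ell(t)=3A\log(1+t)$. With these data, the conclusion of Proposition \ref{PROPISO} is \eqref{EQLOGLIP} with $b=18A+a$. Below, the exponent $c>0$ may change from line to line but does not depend on $A$.

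Differentiating {\bf(B)} at $0$, we see that $s_n+\beta_n'(0)$ is a martingale with second moment $nv+O(1)$. So $v\geq0$. If $v=0$, then $(s_n)$ is almost surely bounded. By {\bf(C)} and the Borel--Cantelli lemma, Corollary \ref{CORNOLABEL} applies when $A$ is large, and we are done.

Assume now that $v>0$. Fix a small $\veps\leq\min(h/12,1/7)$ and let $\Gamma=\Delta\ZZ$. For large $k$, let $\omega_{k,u}$ and $\rho_{k,u}$ be given by Proposition \ref{PROPLABEL} with $n=n_k^*$ and $L=l_k$. By (b) and {\bf(B)},
$$\bE[\omega_{k+1,u'}|\G_{n_k}]=\frac\Delta{2\pi}\int_{-t_0}^{t_0}\Phi_{n_k}(it)e^{l_{k+1}(\Lambda+\Lambda_1)(it)-itu'}\,dt+O(e^{-cl_k}).$$
By (c), it follows that
$$\bE[\omega_{k,u}\omega_{k+1,u'}|\G_{n_k^*}]=\rho_{k,u}\big(\tilde\pi_k(u'-u)+O(e^{-cl_k})\big),$$
where
$$\tilde\pi_k(j)=\frac\Delta{2\pi}\int_{-t_0}^{t_0}\exp\big(-itj-vl_kt^2/4+l_{k+1}(\Lambda+\Lambda_1)(it)\big)\,dt.$$
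By (a), (b) and \eqref{EQCHERNOFF}, the sum of these conditional expectations over $|u'-u|\leq l_k$ is at least $\rho_{k,u}(1-O(e^{-cl_k}))$. Their sum over all $u'$ is at most $\rho_{k,u}$. Let $\pi_k$ be the positive part of $\tilde\pi_k$ on $\Gamma\cap[-l_k,l_k]$, normalized to have mass one. Then
\begin{equation}\label{EQWALK}
\sum_{u'}\Big|\bE\big[\omega_{k,u}\big(\omega_{k+1,u'}-\pi_k(u'-u)\big)\,\big|\,\G_{n_k^*}\big]\Big|=O(e^{-cl_k})\rho_{k,u}.
\end{equation}
The vectors $\pi_k$ are the same for $\mu$ and $\nu$. Rescaling $t$ by $\sqrt{l_k}$, we see that $\pi_k/\Delta$ is uniformly within $o(l_k^{-1/2})$ of the centered Gaussian density of variance $2vl_k$. By Scheff\'e's argument this approximation also holds in $\ell^1(\Gamma)$. Hence $\|\pi_k-\pi_k(\cdot-u)\|_1\to0$ for each $u\in\Gamma$.

We define $w_{k,u}=\omega_{k,u}$ on the $\F_{n_k}$-measurable event
$$|s_{n_k^*}-s_{n_{k-1}}|\leq\veps l_k,\qquad|I_n-hn-s_n|\leq\veps l_k\quad\textrm{for }n\in\{n_{k-1},n_k\},$$
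and $w_{k,u}=0$ elsewhere. Property {\bf(L1)} follows from (a), since $4\veps l_k\leq hL_k/6$. The complement of this event has probability $O(e^{-cl_k})$. Thus $\EE\int(1-\sum_uw_{k,u})\,d\mu=O(e^{-cl_k})$, and
$$\EE e_k\leq\sum_{u,u'}\bE\Big|\bE\big[\omega_{k,u}\big(\omega_{k+1,u'}-\pi_k(u'-u)\big)\,\big|\,\F_{n_{k-1}}\big]\Big|+O(e^{-cl_k}).$$
By \eqref{EQWALK} and {\bf(D)}, used with $j=l_k$, each term of this sum is $O(e^{-cl_k})$. By (a) and \eqref{EQCHERNOFF}, the terms with $|u|>n_k$ or $|u'|>n_{k+1}$ contribute $O(e^{-cl_k})$ altogether. So $\EE e_k=O(n_{k+1}^2e^{-cl_k})$.

If $A$ is large, these bounds are summable in $k$. Therefore $(w_{k,u})$ is almost surely a labelling of $\mu$ with zero defect. The same is true for $\nu$, and Proposition \ref{PROPISO} gives $(1)\Rightarrow(2)$.

\section{Examples}
\subsection{The logarithm is needed}
Let $\mu$ be the uniform self-similar measure for the maps $x/4$ and $(x+3)/4$. Let $\nu$ be the uniform self-similar measure for the maps $x/9$, $(x+4)/9$ and $(x+8)/9$. Both have the scaling function $(q-1)/2$. The next result is a quantitative form of the arithmetical obstruction of \cite{FM92}.

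\begin{proposition}
If an isomorphism from $\mu$ to $\nu$ satisfies \eqref{EQLOGLIP} on a compact set $E$ of positive measure, then $b\geq1/4$.
\end{proposition}
\begin{proof}
We may assume that $E$ and $T(E)$ lie in the supports. Let $N$ be large, $D=N^b$ and $N\leq i\leq2N$. For $x\in E$, let $C_i(x)$ be the cylinder of $\mu$ of generation $i$ containing $x$. The sets $T(E\cap C_i(x))$ have diameter $O(4^{-i}D)$, and distinct ones are at distance at least $c4^{-i}/D$.

Let $j(i)$ be the least integer with $9^{-j(i)}<c4^{-i}/D$. Let $B_i(x)$ be the union of the cylinders of $\nu$ of generation $j(i)$ which meet $T(E\cap C_i(x))$. There are $m_i(x)=O(D)$ such cylinders. For a fixed $i$, the sets $B_i(x)$ are disjoint or equal, and they decrease with $i$. We consider
$$R_i(x)=\frac{\mu\big(E\,|\,C_i(x)\big)}{\nu\big(T(E)\,|\,B_i(x)\big)}=\frac{\nu(B_i(x))}{\mu(C_i(x))}=m_i(x)2^i3^{-j(i)}.$$
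Choose an integer $p$ such that $2^p$ exceeds all the $m_i(x)$ and $2^p=O(D)$. Then $R_{i+p}/R_i$ is a fraction with denominator $m_i3^{j(i+p)-j(i)}=O(D^2)$. Its numerator is divisible by $2^p$ and its denominator is not. Hence $|R_{i+p}/R_i-1|\geq cD^{-2}$.

On the other hand, the two conditional probabilities in the definition of $R_i$ are $[0,1]$-valued martingales, for $\mu$ and $\nu$ respectively. Each of them stays above $\mu(E)/4$ outside a subset of $E$ of measure at most $\mu(E)/4$. Along $i=N,N+p,\dots$, the sum of the squared increments of each has integral at most $1$. So there is $x\in E$ for which $\sum|R_{i+p}/R_i-1|^2$, taken along this progression, is bounded independently of $N$. This forces $N/p=O(D^4)$, and therefore $b\geq1/4$.
\end{proof}

\subsection{Typical measures}
Let $K$ be a nonempty perfect compact subset of $\RR^d$, and let $\mathcal P(K)$ be the set of probability measures on $K$, with the weak topology. By \cite{Bay13}, for all $\mu$ in a residual subset of $\mathcal P(K)$, the lower singularity spectrum is equal to $\alpha$ on $[0,\dimh K)$, and the multifractal formalism holds on this interval. In contrast with Theorem \ref{THMMAIN}, these measures are very far from being isomorphic to each other.

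\begin{proposition}
For a typical pair $(\mu,\nu)\in\mathcal P(K)^2$, there is no H\"older map $T$, defined on a Borel set $E$ with $\mu(E)>0$, such that $T_*(\mu_{|E})\ll\nu$. In particular, $\mu$ and $\nu$ are not $\gamma$-related for any $\gamma<1$.
\end{proposition}
\begin{proof}
Let $\mathcal U_j$ be the set of pairs for which there are $N\geq1$ and $r\in(0,1/j)$ with the following two properties: some union of $N$ open balls of radius $r^j$ has $\mu$-measure greater than $1-1/j$, and $\sup_y\nu(\bar B(y,r))<1/(jN)$. This set is open. It is dense, because it contains every pair with $\mu$ finitely supported and $\nu$ nonatomic.

Let $(\mu,\nu)\in\bigcap_j\mathcal U_j$ and let $T$ be H\"older on $E$. For large $j$, $T$ maps the trace on $E$ of a ball of radius $r^j$ into a closed ball of radius $r$. So there is a set of $\nu$-measure less than $1/j$ to which $T_*(\mu_{|E})$ gives mass at least $\mu(E)-1/j$. This excludes absolute continuity.
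\end{proof}

\end{document}
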